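\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Pv}{\textsf{P}\xspace}
\newcommand{\Vf}{\textsf{V}\xspace}
\newcommand{\cnt}{\textsc{Count}\xspace}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\nz}{nz}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\shift}{shift}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\polylog}{polylog}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Non-Interactive Verification of Edit Distance\\ in Truly Subquadratic Time}
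\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Merlin--Arthur (MA) protocol, an untrusted prover uses a single message to convince a randomized verifier of the result of a computation. Near-linear MA protocols are known for Orthogonal Vectors, 3SUM and all-pairs shortest paths. For edit distance, to our knowledge, no MA protocol has been polynomially faster than the quadratic dynamic program.

We give an MA protocol that verifies the \emph{exact} edit distance, or the length of a longest common subsequence, of two strings of length $n$ in time $\Ot(n^{10/7})$. It is unconditional and has perfect completeness. The same method verifies the discrete Fr\'echet distance in time $\Ot(n^{4/3})$, the diameter of an unweighted $m$-edge digraph in time $\Ot(m\sqrt n)$, and the number of vertices reachable from each vertex in time $\Ot(m)$.
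\end{abstract}

\section{Introduction}
\label{sec:intro}

A client who outsources a long computation would like to receive, with the answer, a proof that takes much less time to check than the computation took to run. The most convenient proofs need no conversation and no cryptographic assumption: the \emph{prover} writes one message, and any \emph{verifier} with a few random bits can check it. These are Merlin--Arthur protocols. Williams~\cite{Wil16} showed that they can be surprisingly fast, with a near-linear protocol for Orthogonal Vectors (OV). Akmal, Chen, Jin, Raj and Williams~\cite{ACJRW22} then obtained near-linear protocols for 3SUM and all-pairs shortest paths (APSP).

Edit distance is absent from this list. An alignment proves an upper bound on the distance. The standard proof that no better alignment exists is the dynamic programming table, which has $n^2$ entries. The protocol for OV does not help, because the known reductions go \emph{from} OV to edit distance~\cite{BI15}.

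In this paper we show that edit distance has an MA protocol running in time $n^{2-\Omega(1)}$. The protocol covers the longest common subsequence (LCS) problem and alignments with integer costs, and its ingredients also give protocols for curves and for sparse graphs. Table~\ref{tab:results} lists the bounds.

\begin{table}[htbp]
\centering
\begin{tabular}{l|c|c|c}\hline
Problem & Proof length & Verifier time & Reference\\ \hline
Edit distance, LCS & $n^{10/7}$ & $n^{10/7}$ & Corollary~\ref{cor:edit}\\
Alignment with costs at most $W\le n^2$ & $n^{10/7}W^{2/7}$ & $n^{10/7}W^{2/7}$ & Theorem~\ref{thm:align}\\
Discrete Fr\'echet distance & $n^{4/3}$ & $n^{4/3}$ & Theorem~\ref{thm:frechet}\\
Diameter (unweighted) & $m$ & $m\sqrt n$ & Theorem~\ref{thm:diam}\\
Reachability counts & $m$ & $m$ & Theorem~\ref{thm:reach}\\ \hline
\end{tabular}
\caption{Our results, with polylogarithmic factors omitted. All answers are exact. Strings and curves have length at most $n$. Graphs are directed, with $n$ vertices and $m\ge n$ edges. We know of no earlier MA protocol with time $O(n^{2-\eps})$ for any of these problems, even when $m=O(n)$.}
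\label{tab:results}
\end{table}

\paragraph*{Significance of the Results.}
Every problem in Table~\ref{tab:results} needs time $n^{2-o(1)}$ without a prover, unless OV has a truly subquadratic algorithm~\cite{BI15,ABW15,BK15,Bri14,RV13,Bor16}. Edit distance and LCS appear harder still, since they can express the satisfiability of branching programs~\cite{AHWW16}. Our protocols show that this quadratic barrier does not extend to checking an answer.

The verifier uses only $O(\log n)$ random bits, but removing them would be a breakthrough. By the reduction of Backurs and Indyk~\cite{BI15}, a deterministic verifier for edit distance with time $O(n^{2-\eps})$ would give nondeterministic refutations of arbitrary CNF formulas on $N$ variables in time $2^{(1-\eps/2)N}$ times a polynomial in the formula length. No such refutations are known (see~\cite{CGIMPS16,Tra26}).

Our approach resembles the method that Abdullah, Daruki, Dutta Roy and Venkatasubramanian~\cite{ADRV16} developed for verifying matchings in streams. Their prover supplies a dual solution, and their verifier counts the satisfied dual constraints with a sum-check. Large numbers are \emph{flattened} into positions of a longer vector, which keeps the degree of the sum-check low. Our duals are too long to send. The prover sends a small part of the dual, a low-degree circuit defines the rest, and the verifier checks all of it without ever computing it.

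\section{Related Work}

\paragraph*{Merlin--Arthur Protocols.}
The closest earlier work is Williams's protocol for evaluating one low-degree arithmetic circuit on many inputs~\cite{Wil16}; see also Bj\"orklund and Kaski~\cite{BK16}. Our Lemma~\ref{lem:count} is a variant of it. The APSP protocol of~\cite{ACJRW22} takes time $\Ot(n^2)$, so our graph bounds are of interest for sparse graphs. Recently Trabelsi~\cite{Tra26} used explicit vertex potentials to verify all-pairs maximum flow in time $\Ot(n^3)$.

\paragraph*{Interactive Verification.}
Edit distance has shallow circuits~\cite{AALM90}, so the protocol of Goldwasser, Kalai and Rothblum~\cite{GKR15} verifies it in near-linear time using polylogarithmically many rounds. The streaming protocols of~\cite{ADRV16} are also interactive. Chen and Wang~\cite{CW19} gave evidence that edit distance and LCS have no efficient Arthur--Merlin \emph{communication} protocols. Their result concerns a different resource and is compatible with ours.

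\paragraph*{Algorithms without a Prover.}
Exact algorithms save only polylogarithmic factors over quadratic time, both for edit distance~\cite{MP80} and for the Fr\'echet distance~\cite{CH26}. Approximating edit distance is much faster~\cite{Gor26,OAI26}, but an approximation does not certify the exact value.

\paragraph*{Borrowed Tools.}
Cutting the table into blocks goes back to Masek and Paterson~\cite{MP80}. Encoding path lengths as exponents is standard~\cite{AGM97}, as is testing reachability by a path sum with random edge labels~\cite{KS02}. Coarse samples of a slowly varying table are used in algorithms for bounded-difference min-plus products~\cite{BGSW19}. We also use modulus-amplifying polynomials~\cite{Tod91,BT94} and, for the diameter, the hitting sets of Ullman and Yannakakis~\cite{UY91}.

\section{Preliminaries}
\label{sec:prelim}

An MA protocol for a function $f$ involves a prover \Pv and a verifier \Vf, who both see the input. \Pv sends one message. \Vf then tosses coins and either outputs a value or rejects. We require two properties on every input.
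\begin{enumerate}
\item \emph{Completeness.} Some message makes \Vf output the value of $f$ with probability $1$.
\item \emph{Soundness.} For every message, \Vf outputs a wrong value with probability at most $1/n$.
\end{enumerate}

\paragraph*{Input Model and Costs.}
\Vf is a word RAM with $O(\log n)$-bit words, and $n\ge2$. Letters and coordinates have $O(\log n)$ bits. The notation $\Ot$ hides factors polylogarithmic in $n$. A protocol has \emph{cost} $(A,A')$ if the message has $\Ot(A)$ bits and \Vf runs in time $\Ot(A')$. \Vf always rejects a message that is too long or not in the prescribed format.

\paragraph*{Circuits.}
A \emph{circuit} is an arithmetic circuit over $\F_2$ with constants $0,1$ and two-input gates $+,\times$. It may have many outputs, and its size counts inputs, gates and outputs. The \emph{degree} of a wire is its formal degree: $0$ for a constant, $1$ for an input, the maximum at a sum gate, and the sum at a product gate. We write $\wt C(z)$ for the number of outputs of $C$ that equal $1$ on input $z$, and $\one[\cdot]$ for the indicator of a condition.

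A function of $O(\log n)$ bits is \emph{simple} if each output bit has a Boolean formula of size $\polylog n$, which \Vf can construct in time $\polylog n$. Addition, subtraction, multiplication, comparison and minimum of two signed $O(\log n)$-bit integers are simple, since they have Boolean circuits of depth $O(\log\log n)$. A composition of constantly many simple functions is simple. We always allot enough bits to prevent overflow. Writing AND as a product and NOT as $1+x$, we can apply a simple function inside a circuit with $\polylog n$ gates. Doing so multiplies the degree by at most $\polylog n$.

\section{Overview of the Techniques}
\label{sec:overview}

Edit distance is a shortest path problem in a grid, and the dynamic programming table is an optimal solution of the dual linear program. Each cell contributes one local constraint. As in~\cite{ADRV16}, we want to verify that the number of violated constraints is zero.

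Our counting tool is a one-message sum-check. Given a circuit of size $S$ and degree $d$, it counts the nonzero outputs on each of $K$ inputs in time about $Kd+S$, where direct evaluation takes $KS$. We cut the grid into $K\approx(n/b)^2$ blocks of side $b$, and \Pv sends the table only on the block boundaries. We then need one circuit that reconstructs the inside of a block and flags its violated constraints. Arithmetizing the recurrence is useless, because $b$ nested minima give exponential degree.

So we flatten. A distance $k$ is represented by the power $t^k$, and the minimum over paths is replaced by a sum over paths. Each edge then \emph{adds} only $\polylog n$ to the degree, and the distance is the lowest exponent present. The total degree is $\Ot(b)$, so $Kd=\Ot(n^2/b)$ is about the length of the boundary data. Two difficulties remain.

First, the flattened vectors are long, since distances vary by $\Theta(b)$ within a block. We have \Pv also send the table on a sublattice of spacing $\Delta=\sqrt b$. This costs no more than the boundaries do, and it places every entry in a known window of width $O(\Delta)$. The circuit keeps only the exponents in that window, so its size is $\Ot(b^{5/2})$. Balancing this against $n^2/b$ gives $n^{10/7}$.

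Second, path sums can cancel in a finite field. Random edge labels prevent this, but the message must depend on the labels, and \Vf cannot speak first. So \Pv chooses them. A dishonest choice of labels or windows can make the reconstructed table wrong. This does no harm, because a wrong table violates a constraint. Soundness rests on the constraints alone, and the labels and windows matter only for completeness.

\section{Some Useful Tools}
\label{sec:tools}

\paragraph*{Fields and Labels.}
For $\ell=2\cdot3^j$, the polynomial $f_\ell(\theta)=\theta^\ell+\theta^{\ell/2}+1$ is irreducible over $\F_2$~\cite[Theorem 1.1.28]{vL99}. So for any polynomial lower bound on $q$ we have an explicit field $\F_q$ with $q=2^\ell$ and $\ell=O(\log n)$. A circuit stores a field element $a$ as $\ell$ bits $a_1,\dots,a_\ell$. Addition and multiplication by a constant take $O(\ell^2)$ gates and do not raise the degree. The test
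\[
\nz(a)=\one[a\ne0]=1+\prod_{i=1}^{\ell}(1+a_i)
\]
multiplies the degree by $\ell$. The next lemma is the Schwartz--Zippel lemma with a union bound.

\begin{lemma}[\cite{Sch80,Zip79}]
\label{lem:sz}
Consider $M$ nonzero multivariate polynomials over $\F_2$, each of total degree at most $e$. If $q\ge2Me$, then a uniformly random assignment from $\F_q$ makes all of them nonzero with probability at least $1/2$.
\end{lemma}

\paragraph*{The \cnt Protocol.}
Zero tests are cheap in characteristic two, but we must count violations over the integers. We therefore run the batch evaluation protocol of~\cite{Wil16} modulo a power of two.

\begin{lemma}[\cnt]
\label{lem:count}
Let $C$ be a circuit of size $S$ and degree at most $d\ge1$. Let $z_1,\dots,z_K$ be Boolean inputs, given as lists of their nonzero positions, with total length $T$. Assume $S,d,K\le n^{O(1)}$. There is an MA protocol for $\wt C(z_1),\dots,\wt C(z_K)$ with cost $(Kd,\;Kd+S+T)$ and soundness error at most $1/n^2$. It uses $O(\log n)$ random bits, and the honest message can be computed in time $\Ot(Kd(K+S+T))$.
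\end{lemma}

\begin{proof}
Interpret the gates of $C$ over $\Z$. The outputs become integer polynomials $C_j$ of degree at most $d$, whose parities on Boolean inputs are the original outputs. Let $s=O(\log n)$ be a power of two with $2^s>S$, and let $\varphi(x)=3x^2-2x^3$. We have
\[
\varphi(x)=x^2(3-2x),\qquad 1-\varphi(x)=(1-x)^2(1+2x).
\]
So if $x\equiv c\pmod{2^k}$ with $c\in\{0,1\}$, then $\varphi(x)\equiv c\pmod{2^{2k}}$. Let $A$ be $\varphi$ iterated $\log_2s$ times, and put $\widehat C=\sum_jA(C_j)$. Then $\widehat C$ has degree at most $s^2d$ and can be evaluated with $\Ot(S)$ ring operations. For Boolean $z$,
\[
\widehat C(z)\equiv\wt C(z)\pmod{2^s},
\]
and this residue determines $\wt C(z)$ because $2^s>S$.

Put $e=s^2dK$, take $q=2^\ell\ge n^2e$, and let $R=\Z[\theta]/(2^s,f_\ell)$. Since $2$ is nilpotent in $R$ and $R/2R=\F_q$, an element of $R$ is a unit exactly when it is nonzero modulo $2$. Let $\Gamma\subseteq R$ consist of the $q$ polynomials in $\theta$ of degree below $\ell$ with coefficients in $\{0,1\}$. Distinct elements of $\Gamma$ differ by a unit. Dividing out one linear factor at a time shows that a nonzero polynomial in $R[X]$ of degree at most $e$ has at most $e$ roots in $\Gamma$.

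Fix distinct $\alpha_1,\dots,\alpha_K\in\Gamma$ and define
\[
L_i(X)=\prod_{j\ne i}\frac{X-\alpha_j}{\alpha_i-\alpha_j},\qquad
\Phi(X)=\widehat C\Bigl(\sum_{i=1}^K L_i(X)\,z_i\Bigr).
\]
Then $\deg\Phi\le e$ and $\Phi(\alpha_i)=\widehat C(z_i)$. The protocol is as follows.
\begin{enumerate}
\item \Pv sends the coefficients of a polynomial $Q\in R[X]$ of degree at most $e$, claimed to be $\Phi$.
\item \Vf draws $r\in\Gamma$ uniformly, computes $\Phi(r)$, and rejects if $Q(r)\ne\Phi(r)$.
\item \Vf outputs $Q(\alpha_1),\dots,Q(\alpha_K)$, rejecting if one of them lies outside $\Z/2^s\Z$.
\end{enumerate}
If $Q=\Phi$, the output is always correct. Otherwise Step 2 rejects except with probability $e/q\le1/n^2$.

Ring operations in $R$ take time $\polylog n$. This includes inverting a unit, which is done by raising it to the power $(q-1)q^{s-1}-1$. Over any commutative ring, products of linear factors and multipoint evaluation take near-linearly many ring operations. So does interpolation at points whose differences are units~\cite[Chapter 10]{vzGG13}. The denominator of $L_i$ is the derivative of $\prod_j(X-\alpha_j)$ at $\alpha_i$. The numerators at $r$ come from prefix and suffix products. Thus \Vf finds all $L_i(r)$ in time $\Ot(K)$, and then $\Phi(r)$ in time $\Ot(S+T)$. Evaluating $Q$ in Steps 2 and 3 takes time $\Ot(Kd)$. \Pv obtains $\Phi$ by interpolation from $e+1$ values.
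\end{proof}

\textbf{Remark.} We will let $C$ and the $z_i$ depend on an earlier part of \Pv's message. This is legitimate, because the whole message is fixed before $r$ is drawn.

\paragraph*{Shifting a Flattened Value.}
Let $B\le n^{O(1)}$ be a power of two. For $Y\in\F_q[t]$ of degree below $B$ and $\lambda\in\Z$, let $\shift(Y,\lambda)$ be $t^\lambda Y$ with every term whose exponent is outside $\{0,\dots,B-1\}$ deleted.

\begin{lemma}
\label{lem:shift}
There is a circuit of size $\Ot(B)$ that takes the coefficients of $Y$ and an $O(\log n)$-bit integer $\lambda$, and outputs $\shift(Y,\lambda)$ whenever $-B\le\lambda<B$. If the wires carrying $Y$ and $\lambda$ have degree at most $d_Y$ and $d_\lambda$, then its outputs have degree at most $d_Y+d_\lambda\polylog n$.
\end{lemma}

\begin{proof}
The bits $\beta_0,\dots,\beta_{\log_2B}$ of $(\lambda+B)\bmod2B$ are a simple function of $\lambda$. Multiply $Y$ successively by the polynomials $(1+\beta_j)+\beta_jt^{2^j}$. Each multiplication takes $\Ot(B)$ gates and adds the degree of $\beta_j$. For $-B\le\lambda<B$ the product is $t^{\lambda+B}Y$. Output its coefficients of $t^B,\dots,t^{2B-1}$.
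\end{proof}

\section{Warm-up: Counting Reachable Vertices}
\label{sec:reach}

Given a digraph $G$, we want the number of vertices reachable from each vertex. Listing the reachable sets could take $n^2$ bits, so we define them by a circuit. \Vf first contracts the strongly connected components to obtain an acyclic graph $H$. Take $q\ge2n^3$.
\begin{enumerate}
\item \Pv sends a label $\omega_e\in\F_q$ for every edge $e$ of $H$.
\item \Vf builds a circuit with one input $z_w$ per vertex of $H$. In topological order it computes
\[
Y_w=z_w+\sum_{e=(v,w)}\omega_eY_v,\qquad \rho_w=\nz(Y_w).
\]
The circuit $C_1$ outputs $\rho_v(1+\rho_w)$ for each edge $(v,w)$ of $H$. The circuit $C_2$ outputs, for each vertex of $G$, the bit $\rho_w$ of its component $w$.
\item They run \cnt for $C_1$ and for $C_2$ on the indicator vectors of the vertices of $H$. \Vf rejects unless every count for $C_1$ is zero. It reports for each vertex of $G$ the $C_2$ count of its component.
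\end{enumerate}

\paragraph*{Correctness.}
On the indicator vector of $u$, the value $Y_w$ is the sum, over all paths from $u$ to $w$, of the product of the labels on the path. So for any labels, the set $\{w:\rho_w=1\}$ contains $u$ and contains only vertices reachable from $u$. If $C_1$ outputs only zeros, this set is closed under outgoing edges, and so it is exactly the reachable set. This proves soundness.

Distinct paths from $u$ to $w$ give distinct monomials in the labels. Hence $Y_w$ is a nonzero polynomial of degree below $n$ whenever $w$ is reachable from $u$. By Lemma~\ref{lem:sz}, some labels keep all of these at most $n^2$ polynomials nonzero. This proves completeness.

\paragraph*{Complexity.}
The labels are constants of the circuits, so both circuits have size $\Ot(m)$ and degree $O(\log n)$. Also $K,T\le n$. Lemma~\ref{lem:count} gives the following.

\begin{theorem}
\label{thm:reach}
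There is an MA protocol with cost $(m,m)$ that computes, for every vertex of a digraph with $n$ vertices and $m\ge n$ edges, the number of vertices reachable from it.
\end{theorem}

\section{MA Protocol for Edit Distance and LCS}
\label{sec:edit}

Let $x,y$ be strings of length at most $n$, and let $W$ be an integer with $1\le W\le n^2$. Costs are given by simple functions $\del(a)$, $\ins(a)$ and $\sub(a,a')$ of the letters, with values in $\{0,\dots,W\}$. For instance, any cost table over an alphabet of polylogarithmic size is simple. Set
\[
\Delta=\bigl\lceil(n^2/W)^{1/7}\bigr\rceil,\qquad b=\Delta^2,
\]
and let $B$ be the least power of two with $B\ge4\Delta W$. Let $N=O(n)$ be the least multiple of $b$ with $N\ge n$. Extend both strings to length $N$ by appending a fixed letter.

The \emph{alignment graph} has vertex set $\{0,\dots,N\}^2$. Its edges into $(i,j)$ come from $(i-1,j)$ at cost $\del(x_i)$, from $(i,j-1)$ at cost $\ins(y_j)$, and from $(i-1,j-1)$ at cost $\sub(x_i,y_j)$, whenever these vertices exist. Write $c_e$ for the cost of an edge $e$ and $D(v)$ for the distance from $(0,0)$ to $v$. For $v\ne(0,0)$,
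\begin{equation}
\label{eq:rec}
D(v)=\min_{e=(u,v)}\bigl(D(u)+c_e\bigr).
\end{equation}
The minimum alignment cost of the original strings is $D(|x|,|y|)$, where $|x|,|y|$ are the original lengths. It is unaffected by the appended letters. We first record that the table varies slowly.

\begin{lemma}
\label{lem:lip}
For all vertices $u,v$ we have $|D(u)-D(v)|\le W\|u-v\|_1$.
\end{lemma}

\begin{proof}
By the triangle inequality and symmetry, it suffices to treat $u=(i,j-1)$ and $v=(i,j)$. The edge from $u$ to $v$ gives $D(v)\le D(u)+W$. Conversely, a shortest path to $v$ enters column $j$ by an edge from $(a,j-1)$ to $(a',j)$, with $a'\in\{a,a+1\}$. It then deletes $x_{a'+1},\dots,x_i$. Follow the same path as far as $(a,j-1)$, and then delete $x_{a+1},\dots,x_i$. This reaches $u$ with at most one additional deletion, so $D(u)\le D(v)+W$.
\end{proof}

\paragraph*{Blocks and Anchors.}
The \emph{blocks} are the $K=(N/b)^2$ squares $(Ib,Jb)+\{0,\dots,b\}^2$ with $0\le I,J<N/b$. The \emph{entry} vertices of a block are those in its first row or first column, and its other vertices are \emph{inner}. The inner vertices in its last row or last column are its \emph{exits}. All three predecessors of an inner vertex lie in the same block. We identify every block with the template $\{0,\dots,b\}^2$, whose edges are the $3b^2$ edges ending at inner vertices.

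The \emph{skeleton} consists of the vertices with at least one coordinate divisible by $b$. An \emph{anchor} is a vertex with both coordinates divisible by $\Delta$. Let $\hat v$ be the anchor obtained by rounding both coordinates of $v$ down to multiples of $\Delta$. Since $\Delta$ divides $b$, a block containing $v$ also contains $\hat v$, and the map $v\mapsto\hat v$ is the same in every block. A block has $O(b)$ skeleton vertices and $(\Delta+1)^2=O(b)$ anchors.

\Pv will claim a value $p(v)$ for $D(v)$ at every skeleton vertex and every anchor. These claims define for each vertex a \emph{base}
\[
h(v)=p(\hat v)-2\Delta W.
\]
If the claims are true, Lemma~\ref{lem:lip} gives, for every vertex $v$ and every edge $e=(u,v)$,
\begin{equation}
\label{eq:window}
0\le D(v)-h(v)<B,\qquad |c_e+h(u)-h(v)|\le(2\Delta+1)W<B.
\end{equation}
Here we used $\|v-\hat v\|_1\le2\Delta-2$ and $\|\hat u-\hat v\|_1\le2\Delta$.

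\paragraph*{The Block Circuit.}
Take $q\ge4N^2Bb$, and fix a label $\omega_e\in\F_q$ for each template edge. We define a circuit $C_\omega$, the same for all blocks. Its input consists of the $2b$ letters of a block and the values $p(v)$ at the skeleton vertices and anchors of that block. Every shift below is computed by the circuit of Lemma~\ref{lem:shift}. If a shift amount is out of range, we simply use whatever that circuit returns.
\begin{enumerate}
\item[(a)] For each entry vertex $u$, compute $Y_u=\shift\bigl(1,\,p(u)-h(u)\bigr)$ and put $\tilde p(u)=p(u)$.
\item[(b)] For each inner vertex $v$, in row-major order, compute
\[
Y_v=\sum_{e=(u,v)}\omega_e\cdot\shift\bigl(Y_u,\;c_e+h(u)-h(v)\bigr).
\]
\item[(c)] For each inner vertex $v$ and each $0\le k<B$, let $\sigma_{v,k}$ be the sum of the coefficients of $t^0,\dots,t^k$ in $Y_v$. Let $g_{v,k}=\nz(\sigma_{v,k})$ and $g_{v,-1}=0$. Let $\kappa(v)$ be the nonnegative integer whose $j$th bit is
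\[
\sum_{k=0}^{B-1}(g_{v,k}+g_{v,k-1})\cdot(\text{$j$th bit of $k$})\pmod 2.
\]
Put $\tilde p(v)=h(v)+\kappa(v)$.
\item[(d)] For each inner vertex $v$, output $\one\bigl[\tilde p(v)\ne\min_{e=(u,v)}(\tilde p(u)+c_e)\bigr]$. For each exit $v$, also output $\one[\tilde p(v)\ne p(v)]$.
\end{enumerate}

\paragraph*{The Protocol.}
\begin{enumerate}
\item \Pv sends a value $p(v)\in\{0,\dots,2NW\}$ for every skeleton vertex and every anchor, and a label $\omega_e$ for every template edge.
\item \Vf computes $D$ on row $0$ and column $0$ by prefix sums. It rejects unless $p$ agrees with $D$ there.
\item They run \cnt for $C_\omega$ on the inputs of all $K$ blocks. \Vf rejects unless every count is zero.
\item \Vf takes a block containing $(|x|,|y|)$. Starting from the values $p$ on its entry vertices, it fills in that block by~\eqref{eq:rec} and outputs the value at $(|x|,|y|)$.
\end{enumerate}

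\paragraph*{Correctness.}
The first lemma assumes nothing about the labels or the anchor values.

\begin{lemma}
\label{lem:sound}
If Step 2 passes and $C_\omega$ outputs only zeros on every block, then $p=D$ on the skeleton.
\end{lemma}

\begin{proof}
We use induction over the blocks in row-major order. An entry vertex of the current block either lies in row $0$ or column $0$, or is an exit of an earlier block. In both cases $\tilde p=p=D$ there. The first family of outputs in (d) says that $\tilde p$ satisfies~\eqref{eq:rec} at every inner vertex. Hence $\tilde p=D$ throughout the block. The second family then gives $p=D$ at its exits.
\end{proof}

So \Vf can output a wrong value only if \cnt returns a wrong count, which has probability at most $1/n^2$. We now turn to completeness.

\begin{lemma}
\label{lem:complete}
Suppose $p=D$ at all skeleton vertices and anchors. For at least half of the choices of $\omega$, the circuit $C_\omega$ outputs only zeros on every block.
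\end{lemma}

\begin{proof}
Fix a block and treat the labels as indeterminates. By~\eqref{eq:window}, every shift amount is in range.

Consider a path $\pi$ that starts at an entry vertex $u$ and afterwards visits only inner vertices. Define its \emph{offset} at a vertex $w$ of $\pi$ to be
\[
D(u)+(\text{cost of $\pi$ from $u$ to $w$})-h(w).
\]
Call $\pi$ \emph{admissible} if all its offsets lie in $\{0,\dots,B-1\}$, and write $\omega(\pi)$ for the product of its labels. We claim that the coefficient of $t^k$ in $Y_v$ is the sum of $\omega(\pi)$ over the admissible paths that end at $v$ with offset $k$. For an entry vertex, the only such path has no edges, and the claim follows from (a). Extending a path by an edge $e=(w,v)$ changes the offset by $c_e+h(w)-h(v)$. The shift in (b) makes this change and discards exactly the extensions that are not admissible. The claim follows by induction.

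Now let $v$ be inner, and put $k_v=D(v)-h(v)$. No path has offset below $k_v$ at $v$, because $D(v)$ is a shortest distance. So $\sigma_{v,k}$ is identically zero for $k<k_v$.

Walk backwards from $v$ along edges that attain the minimum in~\eqref{eq:rec}, stopping at the first entry vertex. The resulting path has offset $D(w)-h(w)$ at each of its vertices $w$. By~\eqref{eq:window} it is admissible, and it ends with offset $k_v$. Distinct paths ending at $v$ have distinct edge sets, and each contributes to at most one coefficient of $Y_v$. Hence for $k_v\le k<B$, the polynomial $\sigma_{v,k}$ is a nonempty sum of distinct monomials. It is therefore nonzero, and it has degree at most $2b$.

Over all blocks there are at most $N^2B$ such polynomials. By Lemma~\ref{lem:sz}, at least half of the labelings make all of them nonzero. For such a labeling $g_{v,k}=\one[k\ge k_v]$, so $g_{v,k}+g_{v,k-1}=\one[k=k_v]$ in $\F_2$. Thus $\kappa(v)=k_v$ and $\tilde p(v)=D(v)$ in every block, and all outputs in (d) vanish.
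\end{proof}

\paragraph*{Complexity.}
Each of the $O(b^2)$ vertices and edges of the template uses $\Ot(B)$ gates; in (c) the sums $\sigma_{v,k}$ are computed as running sums. So $C_\omega$ has size $S=\Ot(b^2B)$, and \Vf builds it in time $\Ot(S)$.

Each shift amount is a simple function of constantly many input letters and values, so its bits have degree $\polylog n$. By Lemma~\ref{lem:shift} and induction, the coefficients of $Y_{(i,j)}$ have degree at most $(i+j+1)\polylog n$, in template coordinates. Parts (c) and (d) multiply the degree by $\polylog n$. Hence $d=\Ot(b)$.

Each block has $\Ot(b)$ input bits, so $Kd$ and $T$ are both $\Ot(n^2/b)$. Step 1 sends $\Ot(n^2/b+b^2)$ bits, and Step 4 takes time $\Ot(b^2)$. By Lemma~\ref{lem:count}, the proof length and the running time are
\[
\Ot\bigl(n^2/b+b^2B\bigr)=\Ot\bigl(n^2/\Delta^2+\Delta^5W\bigr)=\Ot\bigl(n^{10/7}W^{2/7}\bigr).
\]
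The honest prover computes $D$, samples labels until $C_\omega$ vanishes on all blocks, and prepares the message for \cnt. By Lemmas~\ref{lem:count} and~\ref{lem:complete}, its expected time is at most the square of the bound above. We have proved the following.

\begin{theorem}
\label{thm:align}
For strings of length at most $n$ and simple cost functions with values in $\{0,\dots,W\}$, where $1\le W\le n^2$, the minimum alignment cost has an MA protocol with cost $\bigl(n^{10/7}W^{2/7},\,n^{10/7}W^{2/7}\bigr)$. The verifier uses $O(\log n)$ random bits.
\end{theorem}

The bound is truly subquadratic whenever $W\le n^{2-\eps}$. Now take $\del=\ins=1$. The choice $\sub(a,a')=\one[a\ne a']$ gives the edit distance. The choice $\sub(a,a')=2\cdot\one[a\ne a']$ gives $|x|+|y|-2\,\mathrm{LCS}(x,y)$.

\begin{corollary}
\label{cor:edit}
The edit distance and the LCS length of two strings of length at most $n$, over any alphabet of polynomial size, have MA protocols with proof length and verification time $\Ot(n^{10/7})$. The honest prover runs in expected time $\Ot(n^{20/7})$.
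\end{corollary}

\section{MA Protocol for the Discrete Fr\'echet Distance}
\label{sec:frechet}

Let $x,y$ now be nonempty sequences of at most $n$ integer points in a fixed dimension. For an integer threshold $\tau$, let $\phi(i,j)=\one[\|x_i-y_j\|_2^2\le\tau]$, which is a simple function of the two points. Define $F(0,0)=1$, and let $F=0$ elsewhere on row $0$ and column $0$. For $v=(i,j)$ with $i,j\ge1$, let
\begin{equation}
\label{eq:frechet}
F(v)=\phi(v)\wedge\bigvee_{e=(u,v)}F(u),
\end{equation}
where the edges are those of the alignment graph. The squared discrete Fr\'echet distance is at most $\tau$ exactly when $F(|x|,|y|)=1$~\cite{EM94}.

The table is Boolean, so no anchors are needed. Use the padding and blocks of Section~\ref{sec:edit} with $b=\lceil n^{2/3}\rceil$, and take $q\ge4N^2b$. \Pv sends a bit $p(v)$ for each skeleton vertex and a label for each template edge. The block circuit sets $Y_u=\tilde p(u)=p(u)$ at entry vertices. At inner vertices it computes
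\[
Y_v=\phi(v)\sum_{e=(u,v)}\omega_eY_u,\qquad\tilde p(v)=\nz(Y_v).
\]
It outputs a $1$ for each inner vertex where $\tilde p$ violates~\eqref{eq:frechet}, and for each exit where $\tilde p\ne p$. Steps 2--4 of the protocol are unchanged, with $F$ and~\eqref{eq:frechet} in place of $D$ and~\eqref{eq:rec}. To certify the exact value, \Pv names the squared distance $\tau^*$, and the protocol is run for both $\tau^*$ and $\tau^*-1$. \Vf outputs $\tau^*$ if the two answers are $1$ and $0$, respectively.

\paragraph*{Correctness.}
The induction of Lemma~\ref{lem:sound} applies to~\eqref{eq:frechet} and gives soundness. Suppose $p=F$ on the skeleton. For inner $v$, the value $Y_v$ is the sum of $\omega(\pi)$ over the paths $\pi$ to $v$ that start at an entry vertex with $F=1$ and then visit only inner vertices with $\phi=1$. This is a nonzero polynomial in the labels exactly when $F(v)=1$. There are at most $N^2$ such polynomials, each of degree at most $2b$. Lemma~\ref{lem:sz} gives labels for which $\tilde p=F$ in every block.

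\paragraph*{Complexity.}
The circuit has size $\Ot(b^2)$, degree $\Ot(b)$ and $\Ot(b)$ input bits. Both costs are therefore $\Ot(n^2/b+b^2)$.

\begin{theorem}
\label{thm:frechet}
The discrete Fr\'echet distance of two sequences of at most $n$ points in a fixed dimension, with $O(\log n)$-bit integer coordinates, has an MA protocol with cost $(n^{4/3},n^{4/3})$.
\end{theorem}

\section{MA Protocol for the Diameter}
\label{sec:diam}

Let $G$ be an unweighted digraph. \Vf tests strong connectivity itself and outputs $\infty$ if the test fails. Otherwise let $L=\lceil\sqrt n\rceil$ and take $q\ge2n^2L$.

Fix one shortest path for each pair at distance greater than $L$. A sample of $\lceil3\sqrt n\ln n\rceil$ independent uniform vertices misses a given such path with probability at most $n^{-3}$. So some set $Z$ of at most that many \emph{hubs} meets all of these paths.
\begin{enumerate}
\item \Pv sends a vertex $u^*$ of maximum eccentricity and the hub set $Z$. It also sends labels $\omega_e\in\F_q$ for the edges and $\eta_s\in\F_q$ for the hubs.
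\item By breadth-first search, \Vf computes $\delta=\max_v\dist(u^*,v)$ and all distances to and from the hubs.
\item \Vf builds a circuit whose input, for a source $u$, consists of the indicator vector $Y^{(0)}$ of $u$ and the numbers $\dist(u,s)$ for $s\in Z$. The numbers $\delta$ and $\dist(s,v)$ are constants of the circuit. It computes
\[
Y^{(k)}_w=\sum_{e=(v,w)}\omega_eY^{(k-1)}_v,\qquad
Y_v=\sum_{k=0}^{\min(L,\delta)}Y^{(k)}_v+\sum_{s\in Z}\eta_s\,\one[\dist(u,s)+\dist(s,v)\le\delta],
\]
and outputs $1+\nz(Y_v)$ for every vertex $v$.
\item They run \cnt on all $n$ sources. \Vf outputs $\delta$ if every count is zero, and rejects otherwise.
\end{enumerate}

\paragraph*{Correctness.}
The diameter is at least $\delta$. If $\dist(u,v)>\delta$, then on source $u$ every term of $Y_v$ vanishes, whatever the labels and hubs are. The count for $u$ is then positive. This proves soundness.

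With an honest prover, $\delta$ is the diameter. If $\dist(u,v)\le L$, the monomial of a shortest path from $u$ to $v$ occurs exactly once in $Y_v$. Otherwise some hub $s$ lies on a shortest path, and $\eta_s$ has coefficient $1$. In both cases $Y_v$ is a nonzero polynomial in the labels, of degree at most $L$. Lemma~\ref{lem:sz} gives completeness.

\paragraph*{Complexity.}
The searches take time $\Ot(m\sqrt n)$. The circuit has size $\Ot(mL+n|Z|)$ and degree $\polylog n$, with $K=n$ and $T=\Ot(n|Z|)$. The labels take $\Ot(m)$ bits.

\begin{theorem}
\label{thm:diam}
The diameter of an unweighted digraph with $n$ vertices and $m\ge n$ edges has an MA protocol with cost $(m,\,m\sqrt n)$.
\end{theorem}

\section{Discussion and Future Directions}

Theorem~\ref{thm:reach} is optimal up to logarithmic factors, but we prove no matching lower bounds for the other problems. The exponent $10/7$ balances three costs: the block boundaries, the anchors, and one evaluation of the block circuit. A block circuit of size $\Ot(b^2)$ and degree $\Ot(b)$ would give $\Ot(n^{4/3})$, as it does for the Fr\'echet distance. Can edit distance be verified in near-linear time with one message? Blocks of side $b$ already cost $n^2/b+b^2$, so this would need a different decomposition.

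Our flattened vectors have length proportional to the largest cost $W$, and the saving disappears at $W=n^2$. It would be interesting to handle all polynomially bounded costs. It would also be interesting to handle dynamic time warping, where the analogue of Lemma~\ref{lem:lip} fails.

\begin{thebibliography}{99}
\small

\bibitem{ABW15} A. Abboud, A. Backurs and V. Vassilevska Williams. Tight hardness results for LCS and other sequence similarity measures. In \emph{FOCS}, 2015.

\bibitem{AHWW16} A. Abboud, T. D. Hansen, V. Vassilevska Williams and R. Williams. Simulating branching programs with edit distance and friends. In \emph{STOC}, 2016.

\bibitem{ADRV16} A. Abdullah, S. Daruki, C. Dutta Roy and S. Venkatasubramanian. Streaming verification of graph properties. arXiv:1602.08162, 2016.

\bibitem{ACJRW22} S. Akmal, L. Chen, C. Jin, M. Raj and R. Williams. Improved Merlin--Arthur protocols for central problems in fine-grained complexity. In \emph{ITCS}, 2022.

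\bibitem{AGM97} N. Alon, Z. Galil and O. Margalit. On the exponent of the all pairs shortest path problem. \emph{J. Comput. Syst. Sci.} 54, 1997.

\bibitem{AALM90} A. Apostolico, M. Atallah, L. Larmore and S. McFaddin. Efficient parallel algorithms for string editing and related problems. \emph{SIAM J. Comput.} 19, 1990.

\bibitem{BI15} A. Backurs and P. Indyk. Edit distance cannot be computed in strongly subquadratic time (unless SETH is false). In \emph{STOC}, 2015.

\bibitem{BT94} R. Beigel and J. Tarui. On ACC. \emph{Computational Complexity} 4, 1994.

\bibitem{BK16} A. Bj\"orklund and P. Kaski. How proofs are prepared at Camelot. In \emph{PODC}, 2016.

\bibitem{Bor16} M. Borassi. A note on the complexity of computing the number of reachable vertices in a digraph. \emph{Inf. Process. Lett.} 116, 2016.

\bibitem{Bri14} K. Bringmann. Why walking the dog takes time: Fr\'echet distance has no strongly subquadratic algorithms unless SETH fails. In \emph{FOCS}, 2014.

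\bibitem{BGSW19} K. Bringmann, F. Grandoni, B. Saha and V. Vassilevska Williams. Truly subcubic algorithms for language edit distance and RNA folding via fast bounded-difference min-plus product. \emph{SIAM J. Comput.} 48, 2019.

\bibitem{BK15} K. Bringmann and M. K\"unnemann. Quadratic conditional lower bounds for string problems and dynamic time warping. In \emph{FOCS}, 2015.

\bibitem{CGIMPS16} M. Carmosino, J. Gao, R. Impagliazzo, I. Mihajlin, R. Paturi and S. Schneider. Nondeterministic extensions of the Strong Exponential Time Hypothesis and consequences for non-reducibility. In \emph{ITCS}, 2016.

\bibitem{CH26} T. M. Chan and I. M. Hair. Shaving two logs for discrete and continuous Fr\'echet distance. arXiv:2610.16360, 2026.

\bibitem{CW19} L. Chen and R. Wang. Classical algorithms from quantum and Arthur--Merlin communication protocols. In \emph{ITCS}, 2019.

\bibitem{EM94} T. Eiter and H. Mannila. Computing discrete Fr\'echet distance. Technical Report CD-TR 94/64, TU Vienna, 1994.

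\bibitem{vzGG13} J. von zur Gathen and J. Gerhard. \emph{Modern Computer Algebra}, 3rd edition. Cambridge University Press, 2013.

\bibitem{GKR15} S. Goldwasser, Y. T. Kalai and G. N. Rothblum. Delegating computation: interactive proofs for muggles. \emph{J. ACM} 62, 2015.

\bibitem{Gor26} E. Gorbachev. Edit distance approximation: subquadratic factor three and Monge approximation schemes. arXiv:2610.01311, 2026.

\bibitem{KS02} V. King and G. Sagert. A fully dynamic algorithm for maintaining the transitive closure. \emph{J. Comput. Syst. Sci.} 65, 2002.

\bibitem{vL99} J. H. van Lint. \emph{Introduction to Coding Theory}, 3rd edition. Springer, 1999.

\bibitem{MP80} W. Masek and M. Paterson. A faster algorithm computing string edit distances. \emph{J. Comput. Syst. Sci.} 20, 1980.

\bibitem{OAI26} OpenAI. An almost-linear approximation scheme for edit distance. Preprint, github.com/openai/math, 2026.

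\bibitem{RV13} L. Roditty and V. Vassilevska Williams. Fast approximation algorithms for the diameter and radius of sparse graphs. In \emph{STOC}, 2013.

\bibitem{Sch80} J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27, 1980.

\bibitem{Tod91} S. Toda. PP is as hard as the polynomial-time hierarchy. \emph{SIAM J. Comput.} 20, 1991.

\bibitem{Tra26} O. Trabelsi. Rounded potentials certify exact maximum flow. arXiv:2611.20475, 2026.

\bibitem{UY91} J. Ullman and M. Yannakakis. High-probability parallel transitive-closure algorithms. \emph{SIAM J. Comput.} 20, 1991.

\bibitem{Wil16} R. Williams. Strong ETH breaks with Merlin and Arthur: short non-interactive proofs of batch evaluation. In \emph{CCC}, 2016. arXiv:1601.04743.

\bibitem{Zip79} R. Zippel. Probabilistic algorithms for sparse polynomials. In \emph{EUROSAM}, 1979.

\end{thebibliography}
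\end{document}
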